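\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\Ex{\mathbb{E}}
\def\IC{\mathbb{C}}
\def\IR{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\cI{\mathcal{I}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\cC{\mathcal{C}}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}
\title{Noncoherent MIMO Pre-Log for Bandlimited Fading\\ via Block Toeplitz Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the noncoherent capacity pre-log of the multiple-input multiple-output (MIMO) channel with stationary bandlimited Rayleigh fading. The result is exact for every number $T$ of transmit antennas, every number $R$ of receive antennas, and every normalized Doppler bandwidth $\mu$, and it is the same under peak- and average-power constraints. The pre-log is the value of an explicit variational problem for real functions on the circle, in which a Dirichlet energy competes with a logarithmic energy. In some cases, such as $T\le2$ or $R\le3$, this value reduces to the dimension count $\max_{t\le T}\min\{t,R(1-t\mu)\}$. In general it is larger: by varying its power over periods of order $\log\mathrm{SNR}$, the transmitter can in effect use a fractional number of antennas. The converse rests on a monotonicity property of the Szeg\H{o}--Widom constant of block Toeplitz determinants.
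\end{abstract}

\section{Introduction}
Riegler \emph{et al.} \cite{ri11}, extending \cite{mo10}, proved that extra receive antennas can recover most of the pre-log lost to temporally correlated block fading. With block length $L$, correlation rank $Q$, one transmit antenna, and $R$ receive antennas, the pre-log equals $\min\{1-1/L,R(1-Q/L)\}$ under a mild condition on the correlation matrix \cite{mo13}. For several transmit antennas, the pre-log is known for constant block fading \cite{zt02} and, if $R$ is large enough, for generic correlated block fading \cite{ko14}. Further lower bounds appear in \cite{lv04,kz14}.

Correlated block fading is a finite-dimensional substitute for stationary fading whose spectrum fills a fraction $\mu$ of the band. Much less is known about the stationary channel itself. Under a peak constraint, its pre-log is $1-\mu$ if there is one receive antenna \cite{la05,kl05}. With $T$ transmit and $R$ receive antennas, Etkin and Tse \cite{et06} obtained the lower bound $t(1-t\mu)$, where $t=\min\{T,R\}$. The MIMO pre-log is listed as open in \cite{as13}, along with the belief, going back to \cite{la05}, that peak- and average-power constraints give the same pre-log.\footnote{It is asserted in \cite{ss08} that the bound of \cite{et06}, with the number of active antennas optimized, is always tight. Corollary~\ref{cor} contradicts this already for $T=1$, $R=2$.}

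Block-fading arguments do not carry over, because in a stationary channel the block length must grow before the signal-to-noise ratio (SNR) $\rho$ does. It no longer suffices to know that a Jacobian determinant is nonzero. Moreover, the magnitude of a bandlimited function can change by a power of $\rho$ within $O(\log\rho)$ samples. Varying the power and direction of the input on this time scale changes entropies by order $\log^2\rho$ per period, which is visible in the pre-log.

The contribution of this paper is a formula for the pre-log that holds for all $T$, $R$, and $\mu$ and accounts for this effect exactly. For the upper bound, we use an auxiliary output distribution, as in \cite{lm03}, and encode an arbitrary input as a matrix weight on the circle. A monotonicity lemma, derived from a formula of Widom \cite{wi74}, eliminates the eigenvectors of this weight and leaves a scalar problem. For the lower bound, we make the Jacobian method of \cite{ri11,ko14} quantitative and apply it to a nonlinear triangular precoder, for which the Jacobian splits into Cauchy matrices. A maximum principle shows that the two bounds agree. The monotonicity lemma and the precoder were suggested by Donaldson's functional \cite{do87} and by the triangular coordinates in \cite{ga91}, respectively; no result of these two papers is used.

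\subsection{Notation}
Logarithms are natural, $[m\!:\!n]\triangleq\{m,\dots,n\}$, and $e_j$ is the $j$th unit vector. We write $A^*$ for the Hermitian transpose and $\circ$ for the entrywise product. Hermitian matrices are compared in the positive semidefinite order. A real vector is \emph{ordered} if its entries are nonincreasing.

Functions of $\theta\in\IR/\mathbb Z$ are identified with functions of $z=e^{2\pi i\theta}$, and $\int u$ is the mean over $\theta$. For real $u,w$ we put $\ip{u,w}\triangleq\int uw$. The operator $\Lambda$ multiplies the Fourier coefficient $\hat u(n)$ by $|n|$; it gives the outward normal derivative of the harmonic extension of $u$ to the disc. The Dirichlet and logarithmic energies are
\begin{equation}\label{DE}
D(u)\triangleq\sum_{n\ge1}n|\hat u(n)|^2=\tfrac12\ip{\Lambda u,u}=\frac12\iint\frac{|u(z)-u(z')|^2}{|z-z'|^2},\qquad
E(u)\triangleq\sum_{n\ge1}\frac{|\hat u(n)|^2}{n}.
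\end{equation}
For vector-valued functions, $\ip{\cdot,\cdot}$, $D$, and $E$ are summed over the entries, and scalars are subtracted entrywise.

We denote by $\cP_N^T$ the space of row vectors of $T$ polynomials of degree less than $N$, with $\|a\|_F^2\triangleq\int aFa^*$ and $\|a\|\triangleq\|a\|_I$. Determinants of Hermitian forms on $\cP_N^T$ are taken in the monomial basis, and $\Delta_N(F)$ is the log-determinant of $\|\cdot\|_F^2$.

\section{System model}
At time $k$, the input $x_k\in\IC^T$ produces the output
\[
y_k=H_kx_k+n_k\in\IC^R .
\]
The noise vectors $n_k\sim\mathcal{CN}(0,I)$ are independent. The $RT$ entries of $(H_k)$ are independent copies of a stationary proper Gaussian process $(h_k)$ with mean zero and variance one. Its spectral density $f$ is positive almost everywhere on an interval of length $\mu\in(0,1)$ and vanishes elsewhere. After a modulation, we may take the interval to be $[0,\mu]$. Input, fading, and noise are independent. Both ends know the law of the fading, but not its realization.

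The capacity is
\[
C(\rho)\triangleq\lim_{N\to\infty}\frac1N\sup I(x_1,\dots,x_N;y_1,\dots,y_N),
\]
where inputs obey either the peak constraint $\|x_k\|^2\le\rho$ or the average constraint $\sum_k\Ex\|x_k\|^2\le N\rho$. Using independent inputs in consecutive blocks shows that the supremum is superadditive in $N$. Hence the limit exists and dominates every term of the sequence.

\section{Characterization of the pre-log}
Set $s\triangleq1/R+\mu$. A \emph{profile} is a triple $(v,\nu,\kappa)$ of measurable $\IR^R$-valued functions on the circle such that
\begin{enumerate}[(P1)]
\item $1\ge v_1\ge\dots\ge v_R\ge0$, $v_j=0$ for $j>T$, and $D(v)<\infty$;
\item $\nu_j\ge0$ and $\sum_j\nu_j=1$;
\item $\kappa_j\ge0$, $\sum_j\kappa_j=R\mu$, and $\sigma\triangleq\nu+\kappa$ satisfies $\int\sigma_j=s$ for every $j$.
\end{enumerate}

\begin{theorem}\label{main}
For all $T,R\ge1$ and $\mu\in(0,1)$, and under either power constraint,
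\begin{equation}\label{chi}
\lim_{\rho\to\infty}\frac{C(\rho)}{\log\rho}=\chi\triangleq R\,\sup\Big\{\ip{v,\nu-\mu}-2\sqrt{D(v)\,E(\nu+\kappa)}\Big\},
\end{equation}
where the supremum is over all profiles.
\end{theorem}

The following consequences are derived in Appendix~\ref{appcor}.

\begin{corollary}\label{cor}
Let $\tau\triangleq R/(1+R\mu)$ and $\chi_0\triangleq\max_{t\in[1:T]}\min\{t,R(1-t\mu)\}$.
\begin{enumerate}[(a)]
\item We have $\chi_0\le\chi\le\min\{T,\tau\}$, and $\chi=\chi_0$ unless $2<\tau<\min\{T,R-1\}$. In particular, $\chi=\chi_0$ for every $\mu$ if $T\le2$ or $R\le3$.
\item Let $R\to\infty$ with $T>\tau$ and with $R\mu$ in a compact subset of $(0,\infty)$. Then $\chi=\tau-o(1)$, whereas $\chi_0=\tau-\min\{\alpha,R\mu(1-\alpha)\}$ with $\alpha\triangleq\tau-\lfloor\tau\rfloor$.
\end{enumerate}
\end{corollary}

\begin{remark}
In the scheme achieving \eqref{chi}, stream $j$ has power $\rho^{v_j(\theta)}$, where $\theta$ is time on a scale of order $\log\rho$. The functions $\nu_j$ and $\kappa_j$ are the densities of the channel uses and of the zeros of the fading determinant that the analysis assigns to stream $j$. Constant profiles recover the dimension count $\chi_0$.
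\end{remark}
\begin{remark}
The pre-log does not depend on the shape of $f$ within its band, and transmit antennas beyond the $R$th do not increase it.
\end{remark}
\begin{remark}
In the range excluded in Corollary~\ref{cor}(a), we have no closed form for \eqref{chi}. Part (b) shows that nonconstant profiles cannot be dispensed with there.
\end{remark}

\begin{IEEEproof}[Proof of Theorem~\ref{main}]
For a profile and $\beta>0$, define
\[
\Phi_\beta\triangleq\ip{v,\nu-\mu}-\beta D(v)-E(\sigma)/\beta,\qquad
\delta\triangleq\sum_{i\le T}\ \sum_{i<j\le R}\ip{\nu_j,1-v_i}.
\]
Then $\chi=R\sup\Phi_\beta$, the supremum being over profiles and $\beta$. We call $\delta$ the \emph{defect}. Given $v$ satisfying (P1), a function $m$ is \emph{compatible} with $v$ if both $m$ and $v-m$ are ordered and $D(m)<\infty$. For such pairs, put
\[
P_\beta(v,m)\triangleq\beta D(m)-\beta D(v)+\int\Big(v_1-m_1-R\mu\,m_R+\sum_j(sm_j-\mu v_j)\Big),\qquad
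P^\star\triangleq\sup_{\beta,v}\inf_mP_\beta(v,m).
\]
Sections~\ref{upper}--\ref{match} establish three statements.

\begin{pro}\label{pup}
Under the average constraint, $\limsup C(\rho)/\log\rho\le RP^\star$.
\end{pro}
\begin{pro}\label{plow}
Under the peak constraint, $\liminf C(\rho)/\log\rho\ge R\Phi_\beta-\delta$ for every profile and every $\beta>0$.
\end{pro}
\begin{pro}\label{pmatch}
The supremum of $\Phi_\beta$ over $\beta>0$ and profiles with $\delta=0$ is at least $P^\star$.
\end{pro}

Together they show that the pre-log exists and equals $RP^\star$ under both constraints, and that $RP^\star\le\chi$. Conversely, for any profile and any compatible $m$,
\[
\ip{v,\nu}=\ip{v-m,\nu}-\ip{m,\kappa}+\ip{m,\sigma}\le\int(v_1-m_1-R\mu\,m_R)+\ip{m,\sigma}.
\]
Since $\ip{m,\sigma-s}\le\beta D(m)+E(\sigma)/\beta$, this gives $\Phi_\beta\le P_\beta(v,m)$. Hence $0\le\chi\le RP^\star$.
\end{IEEEproof}

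Both capacity bounds work with blocks whose length is proportional to $\log\rho$. Fix a small $\eps>0$ and $\beta\in(0,\eps^2/4]$. Let $L$ be a multiple of $R$ with $L\sim(\log\rho)/\beta$ as $\rho\to\infty$, and set
\[
z_k\triangleq e^{2\pi ik/L},\qquad \cI\triangleq\{k:\eps L\le k\le(1-\eps)L\},\qquad Q_\pm\triangleq\lfloor(\mu\pm4\eps)L\rfloor .
\]
We write $A\lesssim B$ for $A\le\rho^{o(1)}B$, which absorbs powers of $L$. Errors of size $o(L^2)$ per block do not affect the pre-log. Constants in terms of the form $O(\eps\,\cdot)$ depend only on $T,R,\mu$; other constants may depend on everything that is fixed before $\rho\to\infty$. For an input block $x$, let $c(x)$ be the log-determinant of the form
\begin{equation}\label{form}
\|a\|^2+\sum_{k\in\cI}|a(z_k)x_k|^2\quad\text{on }\cP_{Q_+}^T .
\end{equation}
The next lemma, proved in Appendix~\ref{apppoly}, replaces the fading by polynomials. Here $\Sigma$ is the covariance matrix of $(h_k)$ on the times considered.

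\begin{lemma}\label{poly}
For large $\rho$ there are integers $j_\pm$ with the following properties.
\begin{enumerate}[(a)]
\item There is a zero-mean proper Gaussian polynomial $p\in\cP^1_{Q_+}$, built from $(h_k)$ and independent randomness, with $1/4\le\Ex|p(z)|^2\le2$ for $|z|=1$ and $\Ex|h_k-z_k^{j_+}p(z_k)|^2\le\rho^{-2}$ for $k\in\cI$.
\item For each $p\in\cP^1_{Q_-}$ there is $\xi\in\IC^L$ with $\|\xi\|\lesssim\|p\|$ and $|(\Sigma^{1/2}\xi)_k-z_k^{j_-}p(z_k)|\lesssim\|p\|/\rho$ for $k\in\cI$.
\item Split a deterministic input $x$ of length $N\in L\mathbb N$ into blocks $x^{(b)}$, and call a block \emph{good} if its energy is at most $\rho L^2$. For $N\ge N_0(\rho)$, uniformly in $x$,
\[
h(y\mid x)\ge R\sum_{b\ \mathrm{good}}c(x^{(b)})-(O(\eps)+o(1))N\log\rho .
\]
\end{enumerate}
\end{lemma}

We shall also use that, for a fixed real trigonometric polynomial $\varphi$, there is a polynomial $q$ of degree $O(L)$ with
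\begin{equation}\label{q}
\rho^{\varphi}/2\le|q|^2\le\rho^{\varphi}\quad\text{on the circle}.
\end{equation}
To obtain it, truncate the exponential series of $\exp(\frac12\varphi\log\rho)$ after $O(\log\rho)$ terms, and multiply by a constant and a power of $z$.

\section{Properties of block Toeplitz determinants}
A \emph{weight} is a real analytic, positive definite $T\times T$ matrix function on the circle. We need three known facts.
\begin{enumerate}[(T1)]
\item By the prediction-error formula, $\Delta_N(F)-N\int\log\det F$ is the mutual information between $N$ consecutive samples of the proper Gaussian process with spectral density $F$ and their past. It increases with $N$ to the past--future information $W(F)$, which is the logarithm of the Szeg\H{o}--Widom constant \cite{wi74}. If $F^{-1}$ is a trigonometric polynomial of degree less than $Q$, the process is autoregressive and the limit is reached at $N=Q$.
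\item (Bernstein--Szeg\H{o} approximation \cite[Ch.~3]{dps08}.) The form \eqref{form} equals $\|\cdot\|_{F_0}^2$ for a weight $F_0$ whose inverse is a trigonometric polynomial of degree less than $Q_+$. Define the matrices $K_N(z)$ by $x^*K_N(z)x=\max\{|a(z)x|^2:a\in\cP_N^T,\ \|a\|_{F_0}=1\}$. Then $K_N-K_{N-1}=F_0^{-1}$ on the circle for all $N\ge Q_+$.
\item (Widom's formula \cite{wi74}; take real parts in \cite[Th.~2.3]{cgl19}.) Let $F$ be a smooth family of weights. Factor $F^{-1}=A^*A=B^*B$ on the circle, with $A^{\pm1}$ holomorphic on $|z|\le1$ and $B^{\pm1}$ holomorphic on $1\le|z|\le\infty$. With a dot denoting the derivative in the parameter and $r=|z|$,
\begin{equation}\label{widom}
\dot W=\int\tr(\Omega\dot F),\qquad \Omega\triangleq\tfrac12\,\partial_r(B^*B-A^*A)\big|_{r=1}.
\end{equation}
\end{enumerate}

Part (b) of the following lemma is the key to the upper bound. It says that the part of $W$ due to the motion of the eigenvectors can only decrease when the gaps between the log-eigenvalues shrink.

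\begin{lemma}\label{toep}
Let $F$ be a weight.
\begin{enumerate}[(a)]
\item For real analytic $\psi$, $W(e^\psi F)=W(F)+\ip{\Lambda\psi,\log\det F}+TD(\psi)$.
\item Let $F=\sum_je^{u_j}\Pi_j$ be the spectral decomposition, with $u_1>\dots>u_T$ everywhere. If $g$ is real analytic and both $g$ and $u-g$ are ordered, then
\[
W\Big(\sum_je^{g_j}\Pi_j\Big)-D(g)\le W(F)-D(u).
\]
In particular, $D(u)\le W(F)$.
\item If $F\ge I$ and $H$ is an $R\times T$ matrix polynomial of degree less than $Q$, then
\[
W(I+HFH^*)\le W(F)+Q\int\log\det F+TQ\log(1+\|H\|_\infty^2).
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) The functions $\log\det A^*A$ and $\log\det B^*B$ are harmonic, so $\tr(\Omega F)=\Lambda\log\det F$. Integrate \eqref{widom} along $e^{t\psi}F$, $t\in[0,1]$.

(b) Replace $u$ by $g+t(u-g)$, keeping the $\Pi_j$. The eigenvalues stay simple for $t\in(0,1]$, and $\dot u$ is ordered. Let $e^{-u_j^+(z)}$ and $e^{-u_j^-(z)}$ be the eigenvalues of $A^*A$ inside the circle and of $B^*B$ outside it, with $u^\pm$ ordered. First-order perturbation theory gives
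\[
\tr(\Omega\dot F)=\tfrac12\sum_j\dot u_j\,(\partial_ru_j^+-\partial_ru_j^-).
\]
The partial sum $\sum_{j\le i}u_j^+=\log\|\wedge^iA^{-1}\|^2$ is subharmonic, and harmonic for $i=T$. It therefore lies below the harmonic extension of its boundary values. Hence $\sum_{j\le i}\partial_ru_j^+\ge\sum_{j\le i}\Lambda u_j$ on the circle, with equality for $i=T$. The same holds for $-\partial_ru_j^-$. Summation by parts in $j$ yields $\dot W\ge\ip{\Lambda u,\dot u}=\frac{d}{dt}D(u)$. Integrate over $t$. The last claim is the case $g=0$.

(c) Let $\xi$ have spectral density $F$. Passing $\xi$ through the causal filter $H$ and adding white noise gives a process $\eta$ with spectral density $I+HFH^*$. By data processing,
\[
I(\eta_{\le0};\eta_{>0})\le I(\xi_{\le0};\xi_{>0})+I(\xi_{\le0};\eta_{>0}\mid\xi_{>0}).
\]
Given $\xi_{>0}$, the samples $\eta_{>0}$ depend on $\xi_{\le0}$ only through $\xi_{1-Q},\dots,\xi_0$, by a linear map of norm at most $\|H\|_\infty$. The conditional covariance $S$ of these samples satisfies $S\ge I$ and $\log\det S=Q\int\log\det F$. The last term is thus at most $\log\det(I+\|H\|_\infty^2S)\le\log\det S+TQ\log(1+\|H\|_\infty^2)$.
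\end{IEEEproof}

To produce ordered vectors, we use the Euclidean projection $g$ of a vector $u$ onto the cone of ordered vectors, or onto the cone $\cC$ of ordered nonnegative vectors. In both cases,
\begin{equation}\label{proj}
g_1\ge u_1,\qquad g_j-g_{j+1}\le\max\{u_j-u_{j+1},0\}.
\end{equation}
Indeed, the optimality conditions read $g_j=u_j+b_j-b_{j-1}$, with $b_0=0$, $b_j\ge0$, and $b_j=0$ whenever $g_j>g_{j+1}$. Both projections are $1$-Lipschitz, so by \eqref{DE} they do not increase $D$. The first one averages groups of consecutive entries, so it preserves the sum and does not lower the minimum.

\section{Upper bound on the pre-log}\label{upper}
Put $n\triangleq L/R-1$. For an output block $y$, let $\Theta(y)$ be the log-determinant of the form
\[
\rho^{-1}\|a\|^2+\sum_{k=1}^L|a(z_k)y_k|^2\quad\text{on }\cP_n^R.
\]
Our output distribution is provided by the following lemma, proved in Appendix~\ref{appvol}.

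\begin{lemma}\label{vol}
$\int_{\IC^{RL}}\exp(-R\,\Theta(y)-\|y\|^2/\rho)\,dy\le L^{O(L)}$.
\end{lemma}

\begin{IEEEproof}[Proof of Proposition~\ref{pup}]
By Lemma~\ref{vol} and the nonnegativity of relative entropy, each output block satisfies
\[
h(y^{(b)})\le R\,\Ex\,\Theta(y^{(b)})+\Ex\|y^{(b)}\|^2/\rho+o(L^2).
\]
Over $N$ channel uses, the middle terms sum to $O(N)$. If an input block has energy $\mathcal E>\rho L^2$, the conditional mean of $\Theta$ is at most $O(L\log\mathcal E)=O(\mathcal E\log\rho/(\rho L))$. Such blocks therefore contribute $O(N)$ in expectation as well. By Lemma~\ref{poly}(c), and since $P^\star\ge0$ and $\eps$ is arbitrary, it suffices to prove
\begin{equation}\label{goal}
\limsup_{\rho\to\infty}\ \sup_{x\ \mathrm{good}}\ \frac{\Ex[\Theta(y)\mid x]-c(x)}{L\log\rho}\le P^\star+O(\eps).
\end{equation}
Take a sequence of SNRs and good blocks $x$ along which the upper limit is attained. We may pass to subsequences. Write $Q\triangleq Q_+$.

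\emph{Step 1: The weight of the input.} Let $F_0$ be as in (T2). The form \eqref{form} dominates $\|a\|^2$, so $F_0^{-1}\le K_Q\le QI$. It also dominates $|a(z_k)x_k|^2$, so $x_k^*K_Q(z_k)x_k\le1$. Since $K_N\le NK_Q$ for $N\ge Q$, we get
\begin{equation}\label{eval}
|a(z_k)x_k|^2\le N\|a\|_{F_0}^2,\qquad a\in\cP_N^T,\ N\ge Q,\ k\in\cI .
\end{equation}
Hermitian matrices with a repeated eigenvalue have real codimension three. Adding a small generic constant Hermitian matrix to $F_0^{-1}/(2Q)$ and inverting therefore gives a weight
\[
F=\sum_j\rho^{u_j}\Pi_j,\qquad u_1>\dots>u_T\ge0,\qquad QF_0\le F\le4QF_0 .
\]
By (T1),
\begin{equation}\label{cost}
c(x)=W(F)+Q\log\rho\sum_j\int u_j+o(L^2).
\end{equation}
As $c(x)=O(L\log\rho)$, Lemma~\ref{toep}(b) shows that $D(u)$ stays bounded. Moreover, $\int\rho^{u_1}\le4Q\int\tr F_0\le4Q(T+\|x\|^2)\lesssim\rho$. Along a subsequence, $u$ thus converges in $L^2$ to a $\cC$-valued function $v$ with $v_1\le1$ and $D(v)<\infty$.

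\emph{Step 2: Shrinking the gaps.} Fix trigonometric polynomials $w$, with values in $\cC$, and $\psi$, with values in $[-1,0]$. They will be chosen in Step 4, in terms of $v$ only. Let $g$ be the projection of $u-w$ onto $\cC$. By \eqref{proj}, $u-g$ is ordered and $u_1-g_1\le w_1$. Also $D(g)\le D(u-w)$.

To make $g$ analytic, multiply it by a constant slightly below one and take a Fej\'er mean of high order. This does not increase $D(g)$ and changes $g$ uniformly by as little as we wish. Since the gaps of $u$ are positive, $u-g$ stays ordered. The weight $F_g\triangleq\sum_j\rho^{g_j}\Pi_j$ then satisfies $F_g\ge I$ and $F_g\ge\rho^{-w_1}F/2$. By Lemma~\ref{toep}(b),
\begin{equation}\label{Wg}
W(F_g)\le W(F)+\big(D(w)-\ip{\Lambda w,u}\big)\log^2\rho .
\end{equation}

\emph{Step 3: The weight of the output.} Lemma~\ref{poly}(a) gives a matrix polynomial $H$ of degree less than $Q$, with independent and identically distributed entries, such that $y_k=z_k^{j_+}H(z_k)x_k+\tilde n_k$ and $\Ex\|\tilde n_k\|^2=O(1)$ for $k\in\cI$. For $k\notin\cI$, put $\tilde n_k\triangleq y_k$, so that $\Ex\|\tilde n_k\|^2\lesssim\rho$. Define
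\[
M\triangleq\rho^\psi(I+HF_gH^*),
\]
and let $q$ be as in \eqref{q} for $\varphi=\psi-w_1\le0$. Then $M\ge\rho^{-1}I$ and $M\ge\frac12|q|^2(I+HF_0H^*)$. For $a\in\cP_n^R$, apply \eqref{eval} to $qaH$ and the bound $\|\cdot\|_\infty^2\le O(L)\|\cdot\|^2$ to $qa$. This gives
\[
|a(z_k)y_k|^2\le O(L)\,(1+\|\tilde n_k\|^2)\,\rho^{-\varphi(z_k)}\,\|a\|_M^2 .
\]
Adding a rank-one form that is at most $t$ times a given form multiplies the determinant by at most $1+t$. Together with (T1), this yields
\begin{equation}\label{theta}
\Ex\,\Theta(y)\le\Ex\Big[n\int\log\det M+W(M)\Big]+L\log\rho\int(w_1-\psi)+O(\eps L\log\rho)+o(L^2).
\end{equation}

Let $G\triangleq\sum_{j\le\min\{T,R\}}g_j$. Uniformly in $z$,
\begin{equation}\label{typ}
\Ex\big|\log\det(I+HF_gH^*)-G\log\rho\big|=O(1).
\end{equation}
For the upper estimate, the $j$th eigenvalue of $HF_gH^*$ is at most $\|H(z)\|^2\rho^{g_j}$. For the lower estimate, the determinant is at least $\rho^G|\det H'|^2$, where $H'$ is a maximal square submatrix of $H(z)$ in the eigenbasis of $F(z)$. The entries of $H'$ are independent Gaussians with a common variance in $[1/4,2]$.

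Now bound $W(M)$ in \eqref{theta} by Lemma~\ref{toep}(a), (c), and \eqref{Wg}. Use \eqref{typ} and subtract \eqref{cost}. The terms $W(F)$ cancel, and so do the terms $\int\psi$ in the limit. The left side of \eqref{goal} is therefore at most
\begin{equation}\label{limit}
\int\Big(w_1+\frac GR+\mu\sum_j(g_j-v_j)\Big)+\beta\Big(D(v-w)-D(v)+\ip{\Lambda\psi,G}+RD(\psi)\Big)+O(\eps),
\end{equation}
where $g$ now denotes the projection of $v-w$ onto $\cC$, and $G$ is formed from this $g$.

\emph{Step 4: Choice of $w$ and $\psi$.} Truncate $v$ to $R$ entries, or pad it with zeros, and call the result $\bar v$. It satisfies (P1). Let $m$ be compatible with $\bar v$. Put $g_j^\star\triangleq m_j-m_R$ for $j\le R$ and $g_j^\star\triangleq0$ for $j>R$. Compatibility implies that $g_j^\star=0$ for $j>T$, and that $g^\star$ and $v-g^\star$ take values in $\cC$. Let $G^\star\triangleq\sum_jg_j^\star$.

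In \eqref{limit}, first let $w$ run through the Fej\'er means of $v-g^\star$, so that $g\to g^\star$ in $L^2$. Then let $\psi$ run through the Fej\'er means of $-G^\star/R$. The bound converges to
\[
\int\Big(v_1-g_1^\star+sG^\star-\mu\sum_jv_j\Big)+\beta\Big(D(g^\star)-\frac{D(G^\star)}R-D(v)\Big)+O(\eps).
\]
Since $D(g^\star)-D(G^\star)/R=\min_\phi\sum_{j\le R}D(g_j^\star+\phi)\le D(m)$, this is at most $P_\beta(\bar v,m)+O(\eps)$. Taking the infimum over $m$ proves \eqref{goal}.
\end{IEEEproof}

\section{Lower bound on the pre-log}\label{lower}
For a matrix $J$, write $V(J)\triangleq\log\det(I+JJ^*)$. If all dimensions are $O(L)$, the singular value inequalities give
\begin{equation}\label{robust}
V(A_1JA_2+A_3)\le V(J)+o(L^2)\quad\text{whenever }\|A_1\|,\|A_2\|,\|A_3\|\lesssim1 .
\end{equation}
The next lemma, proved in Appendix~\ref{appent}, allows us to evaluate a Jacobian at a single convenient point.

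\begin{lemma}\label{ent}
Let $\xi$ have $O(L)$ independent entries, each $\mathcal{CN}(0,1)$ or uniform on the unit disc. Let $\Psi$ be a polynomial map of bounded degree with $O(L)$ components, and let $J$ be its Jacobian at a point of norm $\lesssim1$. If $\tilde n\sim\mathcal{CN}(0,I)$ is independent of $\xi$, then $h(\Psi(\xi)+\tilde n)\ge V(J)-o(L^2)$.
\end{lemma}

\begin{IEEEproof}[Proof of Proposition~\ref{plow}]
We may assume $T\le R$. By passing to Fej\'er means, we may assume that $v$ is a trigonometric polynomial. For $k\in\mathbb N$, the substitution $(\theta,\beta)\mapsto(k\theta,\beta/k)$ preserves $\Phi_\beta$ and $\delta$, so we may also assume $\beta\le\eps^2/4$.

Put $\mu'\triangleq\mu-5\eps$. Multiply $\kappa$ by $\mu'/\mu$ and $\sigma$ by $(1+R\mu')/(1+R\mu)$, and reset $\nu=\sigma-\kappa$. The result is a profile for $\mu'$, and $R\Phi_\beta-\delta$ has decreased by at most $O(\eps)$. We work with this profile and set $Q\triangleq\lfloor\mu'L\rfloor<Q_-$.

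Besides the points $z_k$, we use
\[
z_k'\triangleq e^{\pi i/L}z_k,\quad k\in[1\!:\!L],\qquad \zeta_a\triangleq(1+1/L)\,e^{2\pi ia/(RQ)},\quad a\in[1\!:\!RQ].
\]
Partition $[1\!:\!L]$ into $\cS_1,\dots,\cS_R$ and $[1\!:\!RQ]$ into $\cZ_1,\dots,\cZ_R$ so that $|\cS_j|+|\cZ_j|=L/R+Q$, and so that the counting measures of $\{z_k\}_{k\in\cS_j}$ and $\{\zeta_a\}_{a\in\cZ_j}$, divided by $L$, converge weakly to $\nu_j\,d\theta$ and $\kappa_j\,d\theta$. By (P2) and (P3), this is achieved by dividing the points of short arcs proportionally and then moving $o(L)$ points.

\emph{Step 1: The input.} Let the variables $\xi_{i,l}$ and $\gamma_{i,k}$ be independent and uniform on the unit disc. Define $\IC^T$-valued rational functions $b_T,\dots,b_1$ recursively, and then the input, by
\[
b_i(z)\triangleq e_i+\sum_{i<j\le T}\ \sum_{k\in\cS_j}\frac{\rho^{(v_j(z_k)-1)/2}\,\gamma_{i,k}}{z-z_k'}\,b_j(z_k'),\qquad
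x_l\triangleq\sum_{i\le T}\rho^{v_i(z_l)/2}\,\xi_{i,l}\,b_i(z_l),\quad l\in\cI .
\]
Set $x_l\triangleq0$ for $l\notin\cI$. The recursion is well defined because $b_j$ has no pole at $z_k'$ for $k\in\cS_j$. The input is a polynomial of degree at most $T$ in $(\xi,\gamma)$, and $\|x_l\|^2\le L^{O(1)}\rho$. Dividing it by a power of $L$ enforces the peak constraint and changes the estimates below by $o(L^2)$ only.

\emph{Step 2: The conditional entropy.} We show that the variables $\gamma$ cause no loss in this term. For $a\in\cP_{Q_+}^T$, let $\tilde a_i$ be the polynomial part of $ab_i$, so that
\begin{equation}\label{parts}
(ab_i)(z)=\tilde a_i(z)+\sum_{i<j\le T}\ \sum_{k\in\cS_j}\frac{\rho^{(v_j(z_k)-1)/2}\,\gamma_{i,k}}{z-z_k'}\,(ab_j)(z_k').
\end{equation}
The difference $\tilde a_i-a_i$ depends only on the entries $a_j$ with $j>i$. Hence $a\mapsto\tilde a$ has determinant one, and this map and its inverse have norm $L^{O(1)}$.

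Let $U\triangleq\sum_j\|\tilde a_j\|_{\rho^{v_j}}^2$. By \eqref{q}, $\rho^{v_j(z)}|\tilde a_j(z)|^2\lesssim U$ on the circle. Also $\rho^{v_j(z_k)-v_j(z_k')}=O(1)$ and $v_i\le1$. Downward induction on $i$ in \eqref{parts} therefore gives
\[
\rho^{v_i(z)}|(ab_i)(z)|^2\lesssim U
\]
at all points $z=z_l$, and at the points $z=z_k'$ with $k\in\cS_i$. Consequently, the form \eqref{form} is $\lesssim U$, and $c(x)\le\sum_j\Delta_{Q_+}(\rho^{v_j})+o(L^2)$.

The coefficients of $p$ in Lemma~\ref{poly}(a) have covariance at most $2I$, so $h(y\mid x)\le R\,\Ex\,c(x)+o(L^2)$. Lemma~\ref{toep}(a) gives $W(\rho^{v_j})=D(v_j)\log^2\rho$. With (T1), we conclude that
\begin{equation}\label{cond}
\frac{h(y\mid x)}{L\log\rho}\le R\Big(\mu\sum_j\int v_j+\beta D(v)\Big)+O(\eps)+o(1).
\end{equation}

\emph{Step 3: The Jacobian.} Write each fading sequence as $\Sigma^{1/2}$ times a standard Gaussian vector. The noiseless output is then a polynomial map to which Lemma~\ref{ent} applies. We evaluate its Jacobian at $\gamma=0$ and $\xi_{i,l}=1\{l\in\cS_i\}$. At this point, the $i$th entry of $x_l$, $l\in\cI$, equals
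\[
u_{i,l}\triangleq\rho^{v_i(z_l)/2}\,1\{l\in\cS_i\}.
\]

To choose the fading, consider vectors $\ell_1,\dots,\ell_{RQ}\in\IC^R$, and seek a monic $R\times R$ matrix polynomial $H$ of degree $Q$ with $H(\zeta_a)\ell_a=0$ for all $a$. This is a square linear system. Let $\ell^0$ be given by $\ell_a^0=e_j$ for $a\equiv j\pmod R$. For $\ell=\ell^0$, the system splits into Vandermonde systems on equispaced points, with condition number $O(1)$. Its solution is $\operatorname{diag}(z^Q-\zeta_j^Q)_{j\le R}$, and $|z^Q-\zeta_j^Q|\ge Q/L$ on the circle. Hence, for all $\ell$ in a ball of radius $L^{-O(1)}$ around $\ell^0$, there is a solution with $\|H^{\pm1}\|_\infty=O(1)$.

By Lemma~\ref{poly}(b), the first $T$ columns of $z^{j_-}H(z)$ are realized on $\cI$, up to an error $\lesssim1/\rho$, by fading parameters of norm $\lesssim1$. The same holds for the perturbation of the $i$th column by $z^{j_-}$ times the polynomial $H(z)\ell_a/(z-\zeta_a)$. Take the derivatives of the output in these directions and in the variables $\xi,\gamma$, and multiply the rows belonging to time $l$ by $z_l^{-j_-}H(z_l)^{-1}$. We are led to the matrix $J(\ell)$ whose rows are indexed by $(j,l)\in[1\!:\!R]\times[1\!:\!L]$ and whose columns, as functions of $l$, are
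\begin{enumerate}[(i)]
\item $\rho^{v_j(z_k)/2}\,e_j\,1\{l=k\}$, for $j\le R$ and $k\le L$;
\item $\ell_a\,u_{i,l}/(z_l-\zeta_a)$, for $i\le T$ and $a\le RQ$;
\item $\rho^{(v_j(z_k)-1)/2}\,e_j\,u_{i,l}/(z_l-z_k')$, for $i\le T$, $i<j\le R$, and $k\in\cS_j$.
\end{enumerate}
This matrix differs from the actual derivatives in three ways. First, the approximation errors have been dropped; they have norm $\lesssim1$. Second, the columns (i) and (iii) with $j>T$ have been added; they also have norm $\lesssim1$, because $v_j=0$. Third, the $O(\eps L)$ rows with $l\notin\cI$ have been added; each has norm $\lesssim\sqrt\rho$. Lemma~\ref{ent} and \eqref{robust} thus give
\begin{equation}\label{hy}
h(y)\ge V(J(\ell))-O(\eps L\log\rho)-o(L^2)
\end{equation}
for all $\ell$ in the ball.

Let $\ell^1$ be given by $\ell_a^1=e_j$ for $a\in\cZ_j$. The quantity $e^{V(J(\ell))}$ is a sum of $2^{O(L)}$ squared moduli of minors, and each minor is a polynomial of degree $O(L)$ in $\ell$. By Cauchy's estimates on the complex line through $\ell^0$ and $\ell^1$, its modulus at $\ell^1$ is at most $L^{O(L)}$ times its maximum on the ball. Therefore \eqref{hy} holds for $\ell=\ell^1$ too.

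\emph{Step 4: Cauchy determinants.} The matrix $J(\ell^1)$ is block diagonal. Block $(i,j)$ consists of the rows $(j,l)$ with $l\in\cS_i$. Let $V_{ij}$ be its value of $V$, divided by $L\log\rho$. The columns (i) alone give
\begin{equation}\label{V1}
V_{ij}\ge\ip{\nu_i,v_j}-o(1).
\end{equation}

For $i\le T$ and $j>i$, use the columns (ii) and (iii) instead. Consider the square Cauchy matrix with entries $1/(p-p')$, where $p$ ranges over $\{z_l\}_{l\in\cS_i}\cup\{\zeta_a\}_{a\in\cZ_i}$ and $p'$ over $\{z_k'\}_{k\in\cS_j}\cup\{\zeta_a\}_{a\in\cZ_j}$. By Cauchy's formula, the logarithm of its squared absolute determinant is the sum of $\pm\log|p-p'|$ over ordered pairs of distinct points. The sign is positive within each set and negative across the two sets. The points lie on three equispaced grids and are at mutual distance at least a constant times $1/L$, so pairs closer than $r$ contribute $O(L^2r\log(1/r))$. By weak convergence, the sum equals
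\[
L^2\iint\log|z-z'|\,(\sigma_i-\sigma_j)(z)\,(\sigma_i-\sigma_j)(z')+o(L^2)=-L^2E(\sigma_i-\sigma_j)+o(L^2).
\]
Now scale the columns $k\in\cS_j$ by $\rho^{(v_j(z_k)-1)/2}\le1$. Then delete the rows $a\in\cZ_i$; they have norm $L^{O(1)}$, so this lowers the Gram determinant of the rows by at most a factor $L^{O(L)}$. Finally, scale the remaining rows by $u_{i,l}$. The result consists of the columns (ii) and (iii) of block $(i,j)$. Hence
\begin{equation}\label{V2}
V_{ij}\ge\ip{\nu_i,v_i}-\ip{\nu_j,1-v_j}-E(\sigma_i-\sigma_j)/\beta-o(1).
\end{equation}

For $i<j$, add \eqref{V2} to the bound \eqref{V1} on $V_{ji}$:
\[
V_{ij}+V_{ji}\ge\ip{\nu_i,v_i}+\ip{\nu_j,v_j}-E(\sigma_i-\sigma_j)/\beta-\ip{\nu_j,1-v_i}\,1\{i\le T\}-o(1).
\]
For $i>T$ this holds trivially, since $v_i=v_j=0$. Because $\sum_j\sigma_j$ is constant, $\sum_{i<j}E(\sigma_i-\sigma_j)=RE(\sigma)$. Summing over all blocks, with \eqref{V1} for $i=j$, we obtain
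\[
\frac{h(y)}{L\log\rho}\ge R\ip{v,\nu}-RE(\sigma)/\beta-\delta-O(\eps)-o(1).
\]
Subtract \eqref{cond}, let $\rho\to\infty$, and then let $\eps\to0$.
\end{IEEEproof}

\section{Equality of the two bounds}\label{match}
\begin{IEEEproof}[Proof of Proposition~\ref{pmatch}]
Fix $\beta$ and assume $T\le R$, which loses nothing. We first work with functions that are constant on each of $K$ equal arcs. Replace $\beta\Lambda$ by
\[
(\Lambda_Ku)_k\triangleq\beta\sum_{l\ne k}\frac{u_k-u_l}{2K\sin^2(\pi(k-l)/K)},
\]
whose eigenvalue at frequency $|n|\le K/2$ is $\beta|n|(1-|n|/K)$. Accordingly, replace $\beta D(u)$ by $D_K(u)\triangleq\frac12\ip{\Lambda_Ku,u}$, and $E(u)/\beta$ by $E_K(u)\triangleq\frac12\ip{\Lambda_K^{-1}u,u}$, using the pseudoinverse. Call the resulting functionals $\Phi^K$ and $P^K$. The operator $\Lambda_K$ obeys a maximum principle: $\Lambda_Ku\le0$ where $u$ is minimal, and $\Lambda_Ku\ge0$ where $u$ is maximal.

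\emph{Step 1: Duality.} A \emph{relaxed profile} is defined like a profile, except that $\nu_j\ge0$ is weakened to
\[
t_i\triangleq\sum_{j>i}\nu_j\ge0\quad\text{for all }i .
\]
Thus $t_0=1$ and $t_R=0$. For fixed $v$, consider
\[
\mathcal L(m;\nu,\kappa)\triangleq D_K(m)-D_K(v)+\ip{v,\nu-\mu}-\ip{m,\sigma-s},
\]
where $m$ is free and $(\nu,\kappa)$ obeys only the pointwise constraints of a relaxed profile. The infimum over $m$ is $\Phi^K$ if $\int\sigma_j=s$ for all $j$, and $-\infty$ otherwise.

With $w\triangleq v-m$, we have $\sum_j\nu_jw_j=w_1-\sum_{1\le i<R}t_i(w_i-w_{i+1})$. So the supremum over $(\nu,\kappa)$ is $+\infty$ unless $w$ is ordered. In that case it equals $P^K(v,m)$ with $\min_jm_j$ in place of $m_R$. Projecting $m$ onto the ordered vectors keeps $w$ ordered and does not increase this value, by \eqref{proj} and the remarks after it. Duality for convex quadratic programs now gives
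\begin{equation}\label{dual}
\min_{m\ \mathrm{compatible}}P^K(v,m)=\max_{(v,\nu,\kappa)\ \mathrm{relaxed}}\Phi^K(v,\nu,\kappa)
\end{equation}
for each fixed $v$. Any two optimizers form a saddle point of $\mathcal L$, so that pointwise
\begin{equation}\label{kkt}
\sigma_j=s+\Lambda_Km_j,\qquad t_j>0\Rightarrow w_j=w_{j+1},\qquad \kappa_j>0\Rightarrow m_j=m_R .
\end{equation}

\emph{Step 2: An optimizer without defect.} Fix $\mu>\eta_1>\dots>\eta_R>0$. The relaxed profiles form a compact set. Maximize $\Phi^K+\sum_j\eta_j\int v_j$ over this set, and among the maximizers choose one that minimizes $\sum_j\int t_j$. Let $m$ be a corresponding minimizer in \eqref{dual}. Then
\begin{equation}\label{push}
t_j>0\Rightarrow\kappa_j=0 .
\end{equation}
Otherwise, at one arc, we could move a little of $\kappa_j$ to $\kappa_{j+1}$ and the same amount of $\nu_{j+1}$ to $\nu_j$. This would keep $\sigma$, not decrease $\ip{v,\nu}$, and lower $t_j$.

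By \eqref{kkt}, the gradient of the objective with respect to $v_j$ is
\[
d_j\triangleq\nu_j-\mu-\Lambda_Kv_j+\eta_j=r_j-\kappa_j,\qquad r_j\triangleq1/R-\Lambda_Kw_j+\eta_j .
\]
Fix an arc. Since $w$ and $m$ are ordered, the maximum principle gives
\begin{equation}\label{mp}
w_j=w_{j+1}\Rightarrow r_j>r_{j+1},\qquad m_j=m_{j+1}\Rightarrow\sigma_j\le\sigma_{j+1}.
\end{equation}
Both hypotheses hold if $v_j=v_{j+1}$. We prove four claims at this arc.

\emph{(A) If $t_j>0$ or $v_j=v_{j+1}$, then $d_j>d_{j+1}$.} In both cases $r_j>r_{j+1}$, so it suffices to show $\kappa_j\le\kappa_{j+1}$. If $t_j>0$, this follows from \eqref{push}. Otherwise $\nu_j=t_{j-1}\ge0\ge-t_{j+1}=\nu_{j+1}$, while $\sigma_j\le\sigma_{j+1}$.

\emph{(B) For $j\le T$, $v_j<1$ implies $d_j\le0$, and $v_j>0$ implies $d_j\ge0$.} If $v_j<1$, let $i$ be the first index with $v_i=v_j$. It is feasible to increase $v_i$, so $d_i\le0$, and $d_j\le d_i$ by (A). If $v_j>0$, argue in the same way by decreasing the last entry equal to $v_j$.

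\emph{(C) If $t_j>0$, then $\kappa_i=0$ for all $i\le j$.} Suppose $\kappa_i>0$. Then $t_i=0$ by \eqref{push}, so $\sigma_i=t_{i-1}+\kappa_i>0$. Let $p\le j$ be the first index after $i$ with $t_p>0$. Then $\sigma_p=-t_p<0$. But $m_i=\dots=m_R$ by \eqref{kkt}, so \eqref{mp} gives $\sigma_p\ge\sigma_i$, a contradiction.

\emph{(D) If $j\le T$ and $t_j>0$, then $v_j=1$.} Suppose $v_j<1$. Then $r_j=d_j\le0$ by \eqref{push} and (B), and $d_{j+1}<0$ by (A). Hence $v_{j+1}=0$, either by (B) or because $j+1>T$. It follows that $v_i=0$ for all $i>j$ and that $w_j=\dots=w_R$. For $i>j$ we thus have $r_i<0$ and $\Lambda_Kv_i\le0$, so
\[
\nu_i=\mu+\Lambda_Kv_i-\eta_i+r_i-\kappa_i<\mu-\kappa_i .
\]
Summing over $i>j$ and using (C) gives $t_j<(R-j)\mu-R\mu<0$, a contradiction.

By (D), the defect $\sum_{j\le T}\ip{t_j,1-v_j}$ vanishes. Moreover, $\nu_j\ge0$ for $j\le T$. Indeed, if $t_j=0$, then $\nu_j=t_{j-1}$. If $t_j>0$, then $v_j=1$, so $d_j\ge0$ and $\Lambda_Kv_j\ge0$, whence $\nu_j\ge\mu-\eta_j>0$.

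Finally, replace the pairs $(\nu_j,\kappa_j)$ with $j>T$ by their average over these indices. This makes $\nu_j=t_T/(R-T)\ge0$, preserves the defect, and does not increase $E_K(\sigma)$. We have found a profile without defect whose value $\Phi^K$ is at least the maximum of \eqref{dual} over $v$, minus $R\eta_1$.

\emph{Step 3: Passage to the limit.} Let $K\to\infty$ and $\eta_1\to0$. The eigenvalues of $\Lambda_K$ lie between $\beta|n|/2$ and $\beta|n|$ and converge to the latter. This has two consequences. A sequence that is bounded in $L^2$ and has bounded $D_K$ has an $L^2$-convergent subsequence. Along weakly convergent sequences, $\beta D$ and $E/\beta$ of the limit are at most the lower limits of $D_K$ and $E_K$, by Fatou's lemma for the Fourier coefficients.

The profiles from Step 2 have $\Phi^K\ge-o(1)$, because \eqref{dual} vanishes for $v=0$. So their energies are bounded. Along a subsequence, their first components converge in $L^2$ and the others converge weakly. The limit is a profile without defect, and its value satisfies $\Phi_\beta\ge\limsup\Phi^K$.

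Now let $v$ be any function satisfying (P1). Let $v^K$ be obtained by sampling its Fej\'er mean of order $\lfloor K/3\rfloor$. Then $v^K\to v$ in $L^2$ and $D_K(v^K)\le\beta D(v)$. By Step 2, a minimizer $m^K$ in \eqref{dual} for $v^K$ satisfies
\[
P^K(v^K,m^K)\le\Phi^K+o(1)\le1+o(1).
\]
The integral in $P^K$ depends on $m^K$ only through the differences of its entries, which are bounded by one. Hence $D_K(m^K)$ is bounded, and we may normalize $\int m_R^K=0$. A subsequence converges in $L^2$ to some $m$ compatible with $v$, and $P_\beta(v,m)\le\limsup\Phi^K\le\Phi_\beta$. As $v$ and $\beta$ were arbitrary, the proposition follows.
\end{IEEEproof}

\appendices
\section{Proof of Lemma~\ref{poly}}\label{apppoly}
Let $d\triangleq\lceil3\log\rho\rceil$, so that $d\le\eps^2L$ for large $\rho$. Convolve the indicator of $[\eps L/2,(1-\eps/2)L]$ with $d$ centered uniform densities of width $\eps L/d$. The resulting window $\omega$ takes values in $[0,1]$, vanishes outside $(0,L)$, and equals one on $[\eps L,(1-\eps)L]$. Its Fourier transform satisfies $|\hat\omega|\le L$ and
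\begin{equation}\label{win}
|\hat\omega(\lambda)|\le L\Big(\frac{d}{\pi\eps L|\lambda|}\Big)^d\le L\rho^{-3}\Big(\frac{\eps}{|\lambda|}\Big)^d,\qquad|\lambda|\ge\eps .
\end{equation}

(a) Let $h(t)$ be the bandlimited interpolation of $(h_k)$, and let $\xi\sim\mathcal{CN}(0,1)$ be independent of it. The process $\omega(t)h(t)+(1-\omega(t))\xi$ has variance in $[1/2,1]$ and equals $h_k$ at $t=k\in\cI$. Expand it in a Fourier series on $[0,L]$. By \eqref{win}, the terms with frequency outside $[-\eps,\mu+\eps]$ have standard deviations summing to $O(L\rho^{-3})$. The remaining terms, at most $Q_+$ in number, form $z^{j_+}p(z)$.

For (b) and (c), put $j_-\triangleq\lceil\eps L\rceil$. Let $\Sigma_-$ be the covariance matrix of $(\omega(k)z_k^{j_-}p(z_k))_{k\le L}$, where $p\in\cP^1_{Q_-}$ has independent $\mathcal{CN}(0,1)$ coefficients. Let $\Sigma_\flat$ be the $N\times N$ Toeplitz matrix with symbol $1_{[0,\mu]}$. Each of the sequences $\omega(k)z_k^j$ involved has a Fourier transform that is $O(L)$ everywhere and, by \eqref{win}, $O(L\rho^{-3})$ outside $[0,\mu]$. Apply Parseval's identity to the correlation of such a sequence with a test vector, keep only the shifts by multiples of $L$, and sum over $j$. This gives, uniformly in $N$,
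\begin{equation}\label{dom}
\operatorname{diag}(\Sigma_-,\dots,\Sigma_-)\lesssim\Sigma_\flat+\rho^{-2}I .
\end{equation}

(b) Since $f>0$ almost everywhere on an arc, every polynomial $a$ of degree less than $L$ satisfies $\max_{\rm arc}|a|^2\le e^{o(L)}\int|a|^2f$. This is the Erd\H{o}s--Tur\'an criterion combined with the Bernstein--Markov inequality \cite[Secs.~3.2 and 4.1]{st92}. For $N=L$ it gives $\Sigma_\flat\lesssim\Sigma$, hence $\Sigma_-\lesssim\Sigma+\rho^{-2}I$. Every square-root factor of $\Sigma_-$ therefore equals $[\Sigma^{1/2}\ \ \rho^{-1}I]$ times a matrix of norm $\lesssim1$, which proves (b).

(c) We have $h(y\mid x)\ge R\log\det(I+\Sigma\circ\Gamma)$, where $\Gamma_{kl}\triangleq x_l^*x_k$. The right side can only decrease if we set $x_k=0$ in the blocks that are not good, and outside $\cI$ in the others. After this, $\Gamma_{kk}\le\rho L^2$.

Choose $\eta>0$ such that $\{\lambda\in[0,\mu]:f(\lambda)<\eta\}$ has measure at most $\eps$. By Szeg\H{o}'s eigenvalue distribution theorem, for large $N$ the Toeplitz matrix of the indicator of this set is at most $\Pi+\rho^{-2}I$, where $\Pi$ is an orthogonal projection of rank at most $2\eps N$. So the left side of \eqref{dom} is $\lesssim\Sigma+\Pi+\rho^{-2}I$.

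The map $A\mapsto\log\det(I+A\circ\Gamma)$ is monotone and subadditive on positive semidefinite matrices. The matrix $\Pi\circ\Gamma$ has rank at most $2T\eps N$ and norm at most $\rho L^2$, so it contributes $O(\eps N\log\rho)$. The term $\rho^{-2}I$ contributes $O(N)$, and the factor hidden in $\lesssim$ contributes $o(N\log\rho)$. By Sylvester's identity, the left side of \eqref{dom} yields the sum over good blocks of the log-determinants of \eqref{form} restricted to $\cP_{Q_-}^T$. By Hadamard's inequality, each of these is at least $c(x^{(b)})-O(\eps L\log\rho)$. \hfill\IEEEQED

\section{Proof of Lemma~\ref{vol}}\label{appvol}
Let $G$ range over the $R\times R$ matrix polynomials of degree less than $n$. They form a space of dimension $R^2n=RL-R^2$, with the Euclidean norm of the coefficients. We first show that, for standard Gaussian $G$ and $\eta\triangleq\rho^{-R}$,
\begin{equation}\label{small}
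\Pr\big[\|\det G\|_\infty\le L\eta\big]\le L^{O(L)}\eta^{2(L-R^2)} .
\end{equation}
The argument uses random nodes and the mechanism behind the matrix models of \cite{kn04}.

Let $Z$ be a Haar unitary $L\times L$ matrix. Let $u_1,\dots,u_R\in\IC^L$ be independent standard Gaussian vectors, and set $u_{j+R}\triangleq Zu_j$. Apply the Gram--Schmidt process to $u_1,\dots,u_{L-R}$, obtaining unit vectors $q_j$ and distances $d_j$. For $j\le R$, the $d_j^2$ are independent $\mathrm{Gamma}(L-j+1)$ variables. Further, $d_{j+R}=b_jd_j$, where $b_j$ is the distance of $Zq_j$ from the span of $q_1,\dots,q_{j+R-1}$.

Condition on $u_1,\dots,u_R$ and $Zq_1,\dots,Zq_{j-1}$. This determines the span just mentioned, which contains $Zq_1,\dots,Zq_{j-1}$. The vector $Zq_j$ is uniform on the unit sphere of the orthogonal complement of these $j-1$ vectors. Hence the $b_j^2$ are $\mathrm{Beta}(L-R-j+1,R)$ variables, independent of each other and of $d_1,\dots,d_R$.

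Let $\mathcal G\triangleq\prod_{j\le L-R}d_j^2$ be the Gram determinant. In $\mathcal G^R$, the factor $d_j^2$ with $j\le R$ has exponent $L-R$, and $b_j^2$ has exponent at most $L-R-j$. Since
\[
\Ex\,d_j^{-2(L-R)}\le1\quad(j\le R),\qquad \Ex\,b_j^{-2(L-R-j)}=\binom{L-j}{R},
\]
we get $\Ex\,\mathcal G^{-R}\le L^{RL}$.

Let $\omega_1,\dots,\omega_L$ be the eigenvalues of $Z$. In its eigenbasis, $\mathcal G$ is the determinant of $\sum_k|a(\omega_k)y_k|^2$ on $\cP_n^R$, where the $y_k$ are standard Gaussian and independent of $Z$. Write $\mathcal G^{-R}$ as a Gaussian integral over $G$ and average over $y$:
\[
\Ex\int\prod_k\det\big(I+G(\omega_k)^*G(\omega_k)\big)^{-1}dG=\pi^{R^2n}\,\Ex\,\mathcal G^{-R}\le L^{O(L)}.
\]
Let $\mathcal A\triangleq\{G:\|G\|\le L^2,\ \|\det G\|_\infty\le L\eta\}$. On $\eta^{-1}\mathcal A$, expansion in minors shows that each determinant in the product is at most $L^{O(1)}\eta^{-2(R-1)}$, whatever the nodes. Therefore
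\[
\operatorname{vol}(\mathcal A)\,\eta^{-2R^2n}\,\eta^{2(R-1)L}\le L^{O(L)} .
\]
Since $\Pr[\|G\|>L^2]\le2^{RL}e^{-L^4/2}\le\eta^{2L}$ for large $\rho$, this proves \eqref{small}.

Now let $p\triangleq(\det G(z_k))_{k\le L}$. As $\det G$ has degree less than $L$, $\|\det G\|_\infty\le L\max_k|p_k|$. Given all rows of $G$ but one, $p$ is a centered Gaussian vector. By Anderson's inequality \cite{an55}, translating a symmetric convex set cannot increase its centered Gaussian measure. So $p$ lies in \emph{any} polydisc of radius $\eta$ with probability at most the right side of \eqref{small}.

Finally, write $e^{-R\Theta(y)}$ as a Gaussian integral over $G$ and integrate over $y$. Use $\det(\rho^{-1}I+G^*G)\ge\rho^{-R}+|\det G|^2$ and rescale $G$ by $\sqrt\rho$. The integral in the lemma is then at most
\[
\pi^{RL}\,\Ex\prod_k\big(\eta^2+|p_k|^2\big)^{-1}.
\]
The event $\|G\|>L^2$ contributes at most one to the expectation. Outside it, $|p_k|\le L^{O(1)}$. Cover this range by polydiscs of radius $\eta$ centered on $\eta(\mathbb Z+i\mathbb Z)^L$. In each coordinate, the sum of $\eta^2/(\eta^2+|c|^2)$ over the centers $c$ is $O(\log(L/\eta))=O(L)$. The expectation is thus at most $L^{O(L)}\eta^{-2R^2}=L^{O(L)}$. \hfill\IEEEQED

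\section{Proof of Lemma~\ref{ent}}\label{appent}
Let $\xi^0$ be the given point. By the Cauchy--Binet formula, some square submatrix of the Jacobian, with rows $\mathcal A$ and columns $\mathcal B$, has a determinant $p(\xi)$ with $\log|p(\xi^0)|^2\ge V(J)-O(L)$. By the chain rule and conditioning,
\[
h(\Psi(\xi)+\tilde n)\ge h(\Psi_{\mathcal A}(\xi)\mid\xi_{\mathcal B^c})+h(\tilde n_{\mathcal A^c})\ge h(\Psi_{\mathcal A}(\xi)\mid\xi_{\mathcal B^c}).
\]
By B\'ezout's theorem, the map $\xi_{\mathcal B}\mapsto\Psi_{\mathcal A}(\xi)$ is at most $e^{O(L)}$-to-one on the set where $p\ne0$. As in \cite{ko14}, a change of variables bounds the last entropy below by $h(\xi_{\mathcal B})+\Ex\log|p(\xi)|^2-O(L)$, and $h(\xi_{\mathcal B})\ge0$.

The polynomial $p$ has degree $d=O(L)$ in $K=O(L)$ variables, hence at most $(K+1)^d$ monomials. One of its coefficients therefore satisfies $\log|c_\alpha|\ge\log|p(\xi^0)|-o(L^2)$. For a univariate polynomial of degree at most $d$, Jensen's formula bounds the $i$th coefficient by $\binom di$ times the geometric mean of its modulus on the circle. Applying this to one variable at a time bounds every coefficient of a multivariate polynomial by $(K+1)^d$ times its geometric mean on the torus. Given the moduli of the $\xi_i$, their phases are independent and uniform. Hence
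\[
\Ex\log|p(\xi)|\ge\log|c_\alpha|+\sum_i\alpha_i\,\Ex\log|\xi_i|-d\log(K+1)\ge\log|p(\xi^0)|-o(L^2),
\]
which proves the lemma. \hfill\IEEEQED

\section{Proof of Corollary~\ref{cor}}\label{appcor}
Write $\Phi$ for the expression in braces in \eqref{chi}. Note that $s\tau=1$ and $R(1-\tau\mu)=\tau$, and that the maximum defining $\chi_0$ is attained at some $t\le R$.

(a) Take a constant profile with $v_j=1\{j\le t\}$, $\sigma_j=s$, and $\sum_{j\le t}\nu_j=\min\{1,ts\}$. It has $R\Phi=\min\{t,R(1-t\mu)\}$, so $\chi\ge\chi_0$.

For any profile, $|\ip{v,\sigma-s}|\le2\sqrt{D(v)E(\sigma)}$ and $\sum_j\nu_jv_j\le v_1$. These give, respectively,
\[
R\Phi\le\int\Big(\sum_jv_j-R^2\mu\,v_R\Big),\qquad R\Phi\le R\int\Big(v_1-\mu\sum_jv_j\Big).
\]
Hence $\chi$ is at most each of $T$, $\tau$, $\max\{R-1,R(1-R\mu)\}$, and $R(1-\mu)$. This settles the cases $\tau\ge T$, $\tau\ge R-1$, and $\tau\le1$.

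It remains to treat $1<\tau\le2$ with $T\ge2$. By the proof of Theorem~\ref{main}, we may restrict to profiles without defect. They satisfy $(1-\nu_1)(1-v_1)=0$, so
\[
\sum_j\nu_jv_j\le\nu_1v_1+(1-\nu_1)v_2\le\sigma_1(1-v_2)+v_1+v_2-1 .
\]
Since $|\ip{v_2,\sigma_1-s}|\le2\sqrt{D(v)E(\sigma)}$, we obtain $\Phi\le1/R+(1-s-\mu)\int v_2$. Thus $\chi\le\max\{1,R(1-2\mu)\}=\chi_0$.

(b) Let $t\triangleq\lfloor\tau\rfloor$ and $t'\triangleq R-t-1$; both tend to infinity. The formula for $\chi_0$ follows from $\chi_0=\max\{t,R(1-(t+1)\mu)\}$. Let $u$ be a Fej\'er mean of the indicator of an arc of length $\alpha$, and define a profile by
\[
(v_j,\nu_j,\sigma_j)\triangleq
\begin{cases}
\big(1,\ (1-su)/t,\ (1-su)/t\big),& j\le t,\\
(u,\ su,\ s),& j=t+1,\\
\big(0,\ 0,\ s+s(u-\alpha)/t'\big),& j>t+1 .
\end{cases}
\]
Substituting into \eqref{chi} gives
\[
\chi\ge\tau-(1+R\mu)\Big(\int u(1-u)+2\sqrt{D(u)E(u)(1/t+1/t')}\Big).
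\]
For a Fej\'er mean of fixed order, the square root tends to zero uniformly in $\alpha$. As the order grows, $\int u(1-u)\to0$, again uniformly in $\alpha$. Together with $\chi\le\tau$, this proves the claim. \hfill\IEEEQED

\end{document}
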